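\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\PP}{\mathbb P}

\title{Acyclic sets in random regular digraphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\vec\alpha(D)$ be the largest number of vertices of a digraph $D$ that span no directed cycle. Harutyunyan, McDiarmid and Puig i Surroca proved that a random $r$-regular oriented graph on $n$ vertices has $\vec\alpha(D)=\Theta(n\log r/r)$, with explicit constants and exponentially small failure probability. We give a short elementary proof of their theorem. Their lower bound, which concerns a greedy algorithm, is reduced to a single binomial tail estimate, and its asymptotic constant doubles as a result. The passage from the configuration model to oriented graphs is made by counting the ways to insert one new vertex.
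\end{abstract}

\section{Introduction}

An \emph{oriented graph} is a digraph without loops, parallel arcs or \emph{digons} (directed cycles of length two). A digraph is \emph{$r$-regular} if all its indegrees and outdegrees equal $r$. A set of vertices is \emph{acyclic} if it spans no directed cycle, and $\vec\alpha(D)$ is the size of a largest such set in $D$. Throughout, $r$ is a fixed positive integer and the number $n$ of vertices tends to infinity. As in~\cite{HMP}, an event holds \emph{with very high probability (wvhp)} if it fails with probability $e^{-\Omega(n)}$.

Given a total order $\preceq$ on the vertices of a multidigraph $D$, scan the vertices in this order, and accept each one unless it receives an arc from a vertex accepted earlier. We write $\vec\alpha(D,\preceq)$ for the number of accepted vertices. If $D$ has no loops, then every arc between accepted vertices goes from a later vertex to an earlier one, and so $\vec\alpha(D,\preceq)\le\vec\alpha(D)$. The accepted vertices form the \emph{greedy acyclic set} of~\cite{HMP}.

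Much of the interest in acyclic sets of sparse oriented graphs comes from a conjecture of Aharoni, Berger and Kfir.

\begin{conjecture}\label{conj:ABK}\emph{\cite{ABK}}
An $n$-vertex oriented graph $D$ of average outdegree $d$ has $\vec\alpha(D)\ge(1+o(1))\,n\log_2 d/d$, where $o(1)$ refers to $d\to\infty$.
\end{conjecture}

For the binomial random oriented graph of expected outdegree $d$, Spencer and Subramanian~\cite{SS} showed that $\vec\alpha$ is typically $(2+o(1))\,n\ln d/d$ as $d\to\infty$. The regular model was treated by Harutyunyan, McDiarmid and Puig i Surroca, whose main result shows that it too satisfies Conjecture~\ref{conj:ABK} up to a constant factor.

\begin{theorem}\label{thm:main}\emph{\cite[Theorems 4.3 and 4.5]{HMP}}
Let $r\ge1$, let $\preceq$ be a total order on $[n]$, and let $D$ be a uniformly random $r$-regular oriented graph on $[n]$. Then wvhp
\[
\frac{\log_2(r+1)}{5r}\,n\;\le\;\vec\alpha(D,\preceq)\;\le\;\vec\alpha(D)\;\le\;\frac{2\ln r+4}{r}\,n .
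\]
Also, if $\varepsilon>0$ and $r$ is large enough in terms of $\varepsilon$, then wvhp $\vec\alpha(D,\preceq)\ge(\frac12-\varepsilon)\,n\ln(r+1)/r$.
\end{theorem}

We give a simpler proof, which also replaces $\frac15\log_2(r+1)$ by the larger quantity $\frac12\ln(r+1)$, and $\frac12-\varepsilon$ by $1-\varepsilon$. The only earlier proof we know of is that of~\cite{HMP}. It has three parts, of which we replace two and shorten the third.

The first part shows that the configuration model gives an oriented graph with probability bounded away from zero. This uses moment estimates for Eulerian orientations of random regular graphs and a Poisson limit theorem. Since the failure probabilities are exponentially small, a polynomial lower bound is enough (for a recent use of this familiar principle in a related model, see~\cite{CPW}). We get such a bound by pinching $r$ disjoint arcs into a new vertex, a directed form of the pegging operation studied by Gao and Wormald~\cite{GW}.

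The second part is the upper bound, a union bound over acyclic sets cut into blocks. Here we keep the idea of~\cite{HMP}; see also~\cite{SS}. Taking blocks of size $\lfloor n/r\rfloor$ from the start removes most of the calculation.

The third part follows the greedy algorithm through a sequence of stages, using stochastic domination to control the cost of each step. We do not follow the algorithm at all. We couple it with a shuffled deck of cards so that, if it stops early, few vertices are missing from a fixed initial segment of the deck. Generating a configuration while an algorithm runs on it is a standard technique~\cite{BJL,W}, and the idea that a greedy algorithm cannot stop while some vertex is undominated goes back at least to Grimmett and McDiarmid~\cite{GM}. What makes them so effective here is that the heads of the exposed arcs can be listed before the algorithm chooses the tails.

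Section~2 sets up the model, Section~3 contains the upper bound and Section~4 the lower bounds. The only outside result we need is the Chernoff--Hoeffding inequality~\cite{H}: if $X\sim\mathrm{Bin}(n,q)$ and $\delta>0$, then
\begin{equation}\label{eq:hoeffding}
\PP\bigl(X\le(q-\delta)n\bigr)\le e^{-2\delta^2n}.
\end{equation}

\section{Random regular digraphs}

From now on, $D$ is a uniformly random $r$-regular oriented graph on $[n]$.

We describe the directed version of the configuration model of Bollob\'as~\cite{B} in terms of cards. Take a deck of $rn$ distinguishable cards, in which each vertex $v\in[n]$ has its name on exactly $r$ cards. A \emph{deal} distributes the deck so that each vertex gets a \emph{hand}, which is a sequence of $r$ cards. There are $(rn)!$ deals. A deal defines an $r$-regular multidigraph, with one arc $uv$ for each card named $v$ in the hand of $u$. Let $D^*$ be the multidigraph of a uniformly random deal.

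We may generate $D^*$ by shuffling the deck uniformly and giving out hands from the top, \emph{choosing each recipient by any deterministic rule that depends only on the hands already given out}. Indeed, the order of the deck can be recovered from the resulting deal by replaying the rule. So the rule defines a bijection between the $(rn)!$ orders and the $(rn)!$ deals.

\begin{lemma}\label{lem:transfer}
Every property that holds wvhp for $D^*$ holds wvhp for $D$.
\end{lemma}

\begin{proof}
Let $g_n$ be the number of $r$-regular oriented graphs on $[n]$. Each of them comes from exactly $r!^{2n}$ deals, since at each vertex we must order the out-arcs and assign cards to the in-arcs. Hence $D$ is distributed as $D^*$ conditioned on being an oriented graph, an event of probability $p_n=g_n\,r!^{2n}/(rn)!$. It suffices to show that $1/p_n$ is bounded by a polynomial in $n$.

Let $n>4r$, and take any $r$-regular oriented graph on $[n]$. Each arc shares a vertex with at most $4r$ arcs, itself included. So there are at least $(rn-4r^2)^r$ sequences $u_1w_1,\dots,u_rw_r$ of pairwise vertex-disjoint arcs. Replacing each $u_iw_i$ by the path $u_i\to n+1\to w_i$ gives an $r$-regular oriented graph on $[n+1]$. The old graph and the sequence are determined by the new graph together with an ordering of the in-neighbors and an ordering of the out-neighbors of $n+1$. Thus $g_{n+1}\,r!^2\ge g_n(rn-4r^2)^r$, and so
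\[
p_{n+1}\;\ge\;p_n\,\frac{(rn-4r^2)^r}{(rn+1)\cdots(rn+r)}\;\ge\;p_n\left(\frac{n-4r}{n+1}\right)^{r}.
\]
Multiplying these inequalities gives $p_n\ge p_{4r+1}\binom{n}{4r+1}^{-r}$. Finally $p_{4r+1}>0$, as we see by sending arcs from each $i$ to $i+1,\dots,i+r$ modulo $4r+1$.
\end{proof}

\section{Largest acyclic sets}

Call a sequence $(B_1,\dots,B_t)$ of disjoint $b$-sets of vertices a \emph{$(t,b)$-chain} if there is no arc from $B_i$ to $B_j$ whenever $i<j$. An acyclic set of size $tb$ yields a $(t,b)$-chain: order it so that all its arcs go backwards, and cut it into consecutive blocks.

\begin{theorem}\label{thm:upper}
For every $r\ge1$, wvhp $\vec\alpha(D)\le(2\ln r+4)\,n/r$.
\end{theorem}

\begin{proof}
Let $b=\lfloor n/r\rfloor$ and $t=\lfloor2\ln r\rfloor+4$. By Lemma~\ref{lem:transfer}, it is enough to show that wvhp $D^*$ has no $(t,b)$-chain.

Fix disjoint $b$-sets $B_1,\dots,B_t$, and deal first to $B_1$, then to $B_2$, and so on. In a chain, the $rb$ cards given to $B_i$ must avoid the $rb(t-i)$ cards naming vertices of later blocks. If no violation has occurred so far, then all of the latter cards are still in the deck, so the next card avoids them with conditional probability at most $1-(t-i)b/n\le e^{-(t-i)b/n}$. Our sets therefore form a chain with probability at most $\exp\bigl(-\binom t2rb^2/n\bigr)$. There are at most $\binom nb^t\le(en/b)^{tb}$ choices for the sets, so a chain exists with probability at most
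\[
\left(\frac{en}{b}\,\exp\Bigl(-\frac{(t-1)rb}{2n}\Bigr)\right)^{tb}.
\]
As $n\to\infty$ the base tends to $re^{(3-t)/2}$, which is less than $1$ because $t>2\ln r+3$. Hence this probability is $e^{-\Omega(n)}$.
\end{proof}

For small $r$ this bound exceeds $n$, and it is supplemented in~\cite[Proposition~4.4]{HMP} by the bound $0.99n$ for all $r\ge2$. This is not needed for Theorem~\ref{thm:main}, but it too has a quick proof, with just two blocks.

\begin{proposition}\label{prop:small}
For every $r\ge2$, wvhp $\vec\alpha(D)\le0.98n$.
\end{proposition}

\begin{proof}
Let $b=\lfloor0.49n\rfloor$. A fixed pair of disjoint $b$-sets is a $(2,b)$-chain of $D^*$ with probability
\[
\prod_{j=0}^{rb-1}\Bigl(1-\frac{rb}{rn-j}\Bigr)\le\prod_{i=0}^{b-1}\Bigl(1-\frac{b}{n-i}\Bigr)^{r}\le\binom{n-b}{b}^{2}\binom nb^{-2}.
\]
There are $\binom nb\binom{n-b}b$ such pairs. Also $\binom nb\ge2^b$ and $\binom{n-b}{b}=\binom{n-b}{n-2b}\le(26e)^{n-2b}\le2^{7(n-2b)}$. So a chain exists with probability at most $2^{21(n-2b)-b}=2^{-0.07n+O(1)}$, and Lemma~\ref{lem:transfer} applies.
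\end{proof}

\section{Greedy acyclic sets}

Fix a total order $\preceq$ on $[n]$. Both lower bounds come from the next statement.

\begin{theorem}\label{thm:lower}
Let $r\ge1$, and let $x\in(0,1)$ be a constant with $x<(1-x)^r$. Then wvhp $\vec\alpha(D,\preceq)>xn$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:transfer} we may work with $D^*$. Shuffle the deck and run the greedy algorithm, giving the next hand to each vertex at the moment it is accepted. The rejected vertices get their hands, in order, after the scan is over. This rule is allowed, since whether a vertex is accepted depends only on the hands of the vertices accepted before it. The final set $A$ of accepted vertices then holds exactly the top $r|A|$ cards of the shuffled deck.

Let $k=\lfloor xn\rfloor$, and let $Z$ be the number of vertices whose names do not appear on the top $rk$ cards. If $|A|\le k$, then none of these vertices receives an arc from $A$, so all of them are accepted, and $Z\le|A|\le k$. Hence
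\[
\PP(|A|\le k)\le\PP(Z\le k).
\]

The top $rk$ cards form a uniformly random $rk$-subset of the deck. We make the usual comparison with a binomial subset, in which each card is selected independently with probability $p=k/n$. For this subset, the number $X$ of missing names has distribution $\mathrm{Bin}(n,q)$, where $q=(1-p)^r\ge(1-x)^r$. Its size has mode $rnp=rk$, and so equals $rk$ with probability at least $1/(rn+1)$. Conditioned on this event, $X$ is distributed as $Z$. Writing $\delta=(1-x)^r-x>0$, we deduce from~(\ref{eq:hoeffding}) that
\[
\PP(Z\le k)\le(rn+1)\,\PP(X\le xn)\le(rn+1)\,e^{-2\delta^2n}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:lower}
For every $r\ge1$, wvhp $\vec\alpha(D,\preceq)\ge\frac12\,n\ln(r+1)/r$. If $0<\varepsilon<1$ and $r$ is large enough in terms of $\varepsilon$, then wvhp $\vec\alpha(D,\preceq)\ge(1-\varepsilon)\,n\ln(r+1)/r$.
\end{corollary}

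\begin{proof}
We check the condition of Theorem~\ref{thm:lower}. First let $y=\frac12\ln(r+1)$ and $x=y/r\le\frac12$. Since $y\le2\sinh(y/2)$, we have $ye^{3y/2}\le e^{2y}-e^y<r$. Since $4^{-x}\le1-x$ on $[0,\frac12]$ by convexity, it follows that
\[
x<e^{-3y/2}<4^{-y}\le(1-x)^r .
\]
Next let $x=(1-\varepsilon)\ln(r+1)/r$. As $r\to\infty$ we have $(1-x)^r=e^{-rx+O(rx^2)}=(1+o(1))\,r^{\varepsilon-1}$, which eventually exceeds $x$.
\end{proof}

As $5\ln2>2$, Theorem~\ref{thm:upper} and Corollary~\ref{cor:lower} together prove Theorem~\ref{thm:main}.

The variant in which digons are allowed, also noted in~\cite{HMP}, needs no further work. Each $r$-regular digraph on $[n]$ without loops or parallel arcs comes from $r!^{2n}$ deals, and $D^*$ is such a digraph with probability at least $p_n$. So Lemma~\ref{lem:transfer}, and with it every bound above, holds for a uniformly random digraph of this kind.

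\end{document}
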